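\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\M{{\mathcal M}}
\def\OO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\Gr{{\rm Gr}}
\def\ch{{\rm ch}}
\def\Spec{\operatorname{Spec}}
\def\Conf{{\operatorname{Conf}}}
\def\Ch{{\operatorname{Ch}}}
\def\oConf{{\mathring{\Conf}}}
\def\tCh{{\widetilde{\Ch}}}
\def\tDelta{{\tilde\Delta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Singularities of positive configuration space}
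\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebraic geometry of the Chow quotient of the Grassmannian along its totally nonnegative part. A Zariski neighborhood of the nonnegative part is the complement of a hyperplane section in an explicit projective toric variety, and we give its equations. For each fixed $k\geq 3$, the singularities at nonnegative points of the Chow quotients of the Grassmannians $\Gr(k,n)$ are, up to smooth factors, exactly the singularities of arbitrary toric varieties, normal or not. This answers a question of Arkani-Hamed, Lam, and Spradlin. Their morphism to a normal toric variety is not an isomorphism in general, and it becomes one after the Chow quotient is normalized.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Nonnegative configuration space is a polytope from the point of view of topology. In this paper we describe it from the point of view of algebraic geometry, and classify its singularities. We work over $\C$ and assume $2\leq k\leq n-2$. Toric varieties are not assumed to be normal: an affine toric variety is $\Spec\C[A]$ for a finitely generated submonoid $A$ of a lattice.

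\subsection{}
Let $\oConf(k,n)$ be the space of $n$ points in general position in $\PP^{k-1}$, up to projective equivalence. Kapranov \cite{Kap} compactified it by the Chow quotient $\Ch(k,n)$ of $\Gr(k,n)$ by the diagonal torus $T$. This is the main component of the moduli space of stable hyperplane arrangements \cite{HKT}. For $k=2$ it is the smooth variety $\overline{M}_{0,n}$. For $k\geq 3$ its boundary is subject to Mn\"ev's universality theorem \cite{Mn,Laf}, and Keel and Tevelev \cite{KT} showed that the normalization of $\Ch(3,n)$, with its boundary, is not log canonical for $n\geq 9$.

Motivated by scattering amplitudes, Arkani-Hamed, Lam, and Spradlin \cite{ALS} introduced the closure $\Ch(k,n)_{\geq0}\subset \Ch(k,n)$ of the set of totally positive configurations. They showed that, with its stratification by positive Chow cells, it is homeomorphic to a polytope $P(k,n)$. Their proof uses a morphism
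$$\varphi:\tCh(k,n)\longrightarrow X'_{P(k,n)}$$
from an open subset of the Chow quotient to an affine open subset of the normal toric variety of $P(k,n)$. They ask whether $\varphi$ is an isomorphism \cite[Question 12.4]{ALS}. The underlying problem is to find out how much of Mn\"ev's universality survives total positivity.

\subsection{}
Let $S\subset[n]$ have size $k-2$, and let $a<b<c<d$ lie outside $S$. The three-term Pl\"ucker relation can be written as
\begin{equation}\label{eq:u}
u+u'=1,\qquad u=\frac{\Delta_{Sab}\Delta_{Scd}}{\Delta_{Sac}\Delta_{Sbd}},\qquad u'=\frac{\Delta_{Sad}\Delta_{Sbc}}{\Delta_{Sac}\Delta_{Sbd}}.
\end{equation}
As in \cite{BF}, we call $u$ and $u'$ {\it elementary ratios}. Let $R$ be the ring of functions on $\oConf(k,n)$ generated by all of them, and put $U(k,n):=\Spec R$. For $k=2$ this is Brown's dihedral moduli space \cite{Bro}.

In cluster coordinates $\x$, the product $P(\x)$ of all Pl\"ucker coordinates is a Laurent polynomial with Newton polytope $P(k,n)$. Let $\A$ be its set of exponents, and let $Y(k,n)$ be the projective toric variety parametrized by the monomials $\x^v$, $v\in\A$.

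\begin{theorem}\label{thm:toric}\
\begin{enumerate}
\item The variety $U(k,n)$ is an open subset of $\Ch(k,n)$. The space $\Ch(k,n)_{\geq0}$ is the subset of $U(k,n)$ on which all elementary ratios are real and nonnegative.
\item The variety $U(k,n)$ is the complement of the hyperplane section $P=0$ in $Y(k,n)$. This identifies $\Ch(k,n)_{\geq0}$ with the nonnegative part of $Y(k,n)$, and the positive Chow cells with the positive parts of the torus orbits.
\item The ideal of relations among the elementary ratios is generated by the equations $u+u'=1$ and by the binomial relations that hold when the $\Delta_I$ are independent variables.
\end{enumerate}
\end{theorem}

The homeomorphism of \cite{ALS} is thus an algebraic isomorphism followed by a moment map. Part (3) says that the evident equations produce no extra components and no nilpotents. It is a scheme-theoretic counterpart of the equality between the positive Dressian and the positive tropical Grassmannian \cite{ALS,SW}.

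\subsection{}
By Theorem~\ref{thm:toric}, only toric singularities occur at nonnegative points. Our second main result is the converse, and it holds in every fixed rank $k\geq3$.

\begin{theorem}\label{thm:universal}
Fix $k\geq3$. Let $Z$ be an affine toric variety, not necessarily normal, and let $z\in Z$. For all sufficiently large $n$ there are a point $X\in\Ch(k,n)_{\geq0}$ and an integer $e$ such that $X\in\Ch(k,n)$ and $(z,0)\in Z\times\C^e$ have isomorphic Zariski neighborhoods.
\end{theorem}

In particular, at nonnegative points the Chow quotient can fail to be normal, seminormal, Cohen--Macaulay, or unibranch. Together the two theorems settle the question of \cite{ALS}.

\begin{corollary}\label{cor:question}
The variety $X'_{P(k,n)}$ is the normalization of $U(k,n)$, the set $\tCh(k,n)$ is the normal locus of $U(k,n)$, and $\varphi$ is the resulting open embedding. If $k\geq3$ and $n-k\geq25$, then $\varphi$ is not an isomorphism.
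\end{corollary}

Thus the normalized Chow quotient is toric, and hence log canonical, along its nonnegative part. We deduce in Proposition~\ref{prop:forms} that it is a positive geometry in the sense of \cite{ABL}, with the convention that regularity of forms away from $X'_{P(k,n)}$ is tested on a resolution.

\subsection{}\label{ssec:example}
Here is an example. Consider the sets
\begin{align*}
H&=\{0,2,4,6,9,12\},\qquad B=\{2,4,16,18,30,33,45,51\},\\
C&=\{0,2,4,12,14,18,21,24,33,39,45\}.
\end{align*}
In the plane $y_1+y_2=y_3$, draw the lines $y_1=h$, $y_2=c$, and $y_3=b$ for $h\in H$, $c\in C$, and $b\in B$. The triple points determine these $25$ lines up to translation and dilation. The gaps $2$ and $3$ occur between parallel lines, but the gap $1$ does not, and no sum $h+c-b$ equals $\pm1$. So the lengths in this picture generate the monoid $\{0,2,3,4,\ldots\}$.

In \S\ref{sec:pencils} we attach a point of $\PP^2$ to each line. With three further points, this gives a nonnegative point of $\Ch(3,28)$ near which the Chow quotient is isomorphic to
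$$\{y^2=x^3\}\times\C^{47}.$$
The Chow quotient therefore has a cusp along an entire facet of $\Ch(3,28)_{\geq0}$.

\subsection{}
We now indicate the ingredients of the proofs and the earlier work closest to them. We first need to know the local rings of $\Ch(k,n)$ before normalization, and we show that they are generated by cross-ratios. The cross-ratio compactification for $k=3$ goes back to Gerritzen and Piwek \cite{GP}. Luxton \cite{Lux} and Schaffler and Tevelev \cite{ST} proved that the cross-ratio map is finite and birational onto its image, and Luxton proved that it is an embedding for $(3,6)$. The corresponding statement about fans is in \cite{OlPS}.

Theorem~\ref{thm:toric} then follows from an induction along cluster mutations. The idea of building a toric variety from the Pl\"ucker polynomials is taken from \cite{AHL,ALS}. What is new here is the comparison of rings, for which one must remember the set $\A$ and not only its convex hull.

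For Theorem~\ref{thm:universal}, we degenerate a convex polygon to a triangle. Our degenerations are of the kind that come from subdivisions of a product of two simplices \cite{HJS}. For these, Schaffler and Tevelev \cite{ST} describe toroidal charts on the normalization of $\Ch(3,n)$. We show that total positivity leaves room for three arbitrary pencils of lines, and we encode a monoid in their triple points. This is an additive version of the constructions behind Mn\"ev's theorem and Vakil's Murphy's law \cite{Vak}. Toric monoids were encoded in moduli of tropical maps by Corrigan, Nabijou, and Simms \cite{CNS}.

\smallskip\noindent
{\bf Organization.} In \S\ref{sec:cross} we compute the local rings of the Chow quotient, and in \S\ref{sec:toric} we prove Theorem~\ref{thm:toric}. In \S\ref{sec:normal} we study the normalization and its canonical forms. We construct the singular points in \S\ref{sec:pencils} and \S\ref{sec:monoids}, and pass to higher rank in \S\ref{sec:rank}.

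\begin{remark}
In \cite[\S12.1]{ALS}, the inclusion $\Ch(k,n)_{\geq0}\subset\tCh(k,n)$ is deduced from the boundedness of certain rational functions. The inclusion fails when $k\geq 3$ and $n-k\geq25$: on a cusp, a bounded rational function need not be regular. The homeomorphism theorem of \cite{ALS} is unaffected, since it follows from Theorem~\ref{thm:toric}(2).
\end{remark}

\section{Cross-ratios}\label{sec:cross}
\subsection{}
Let $K$ be the function field of $\Ch(k,n)$. All points below are closed points. We write $\OO_X\subset K$ for the local ring at $X\in\Ch(k,n)$. A local ring {\it dominates} a local subring if the inclusion is a local homomorphism.

We use the following facts from \cite[\S1.2]{Kap}. A point $X$ is a cycle $\sum_\M X_\M$ in the Pl\"ucker space $\PP^N$, of dimension $n-1$ and of a fixed degree $\delta$, with all multiplicities equal to one. Each $X_\M$ is the closure of a $T$-orbit in $\Gr(k,n)$ with connected matroid $\M$. The polytopes of these matroids are the maximal cells of a subdivision of the hypersimplex $\Delta(k,n)$.

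For each $\M$ choose a basis $I\in\M$. A $k$-plane with $\Delta_I\neq0$ is the row span of a unique matrix with the identity in the columns $I$. The other entries are
$$c_{ia}=\pm\Delta_{I\setminus i\cup a}/\Delta_I,\qquad i\in I,\ a\notin I.$$
We view them as the edges of a complete bipartite graph. Since $\M$ is connected, the edges with $I\setminus i\cup a\in\M$ contain a spanning tree, which we fix.

Let $W_\M\subset\Gr(k,n)$ be the open set where $\Delta_I$ and the tree entries are nonzero. The torus acts freely on $W_\M$, and each orbit contains exactly one matrix whose tree entries all equal $1$. This defines a $T$-invariant morphism $\gamma_\M:W_\M\to\C^{k\times n}$. Applying it to the generic configuration gives a matrix $V_\M$ whose entries lie in $K$ and generate $K$.

\begin{lemma}\label{lem:chow}\
\begin{enumerate}
\item The entries of $V_\M$ lie in $\OO_X$, and $V_\M(X)$ lies in the dense orbit of $X_\M$.
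\item Let $\OO$ be the local ring at a point $z$ of a variety with function field $K$. If $\OO_X$ dominates $\OO$, and $\OO$ contains the entries of every $V_\M$, then $\OO=\OO_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Chow form $\ch_X(h_1,\ldots,h_n)$ is a polynomial in $n$ linear forms on $\PP^N$. Suppose that $h_2,\ldots,h_n$ cut out a subspace $E$ that meets $X$ in finitely many points $p_1,\ldots,p_\delta$, listed with multiplicity. Then
\begin{equation}\label{eq:product}
\ch_X(h,h_2,\ldots,h_n)=\text{const}\cdot h(p_1)\cdots h(p_\delta)
\end{equation}
with a nonzero constant \cite[Chapter 3]{GKZ}. For generic $E$, the $p_i$ are distinct transverse intersection points in the dense orbits of the $X_\M$, and each $X_\M$ contains at least one of them.

We also use that a rational function is regular at a point if it agrees with a holomorphic germ there on a dense set. This holds because the analytic local ring is faithfully flat over the algebraic one.

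(1) Fix a generic $E$. Consider the map from $(\PP^N)^\delta$ to the projective space of degree $\delta$ polynomials in $h$ that sends $(p_i)$ to $\prod_i h(p_i)$. Its fibers are the orbits of the symmetric group, and it is an immersion at tuples of distinct points. So near \eqref{eq:product} its image is a manifold, on which the factors vary holomorphically. We obtain holomorphic maps $X^*\mapsto p_i(X^*)\in X^*$, defined for $X^*\in\Ch(k,n)$ near $X$.

Choose $i$ with $p_i\in X_\M$. Then $p_i(X^*)\in W_\M$ for $X^*$ near $X$, so this point has trivial stabilizer. If $X^*\in\oConf(k,n)$, it therefore lies in the dense orbit of $X^*$. Hence the holomorphic map $\gamma_\M\circ p_i$ extends $V_\M$, and (1) follows.

(2) Fix a generic $E$, and write $p_i=t_i\cdot V_\M(z)$ with $t_i\in T$. By the implicit function theorem, $t_i$ extends to a holomorphic function of $z^*$ near $z$ such that the orbit of $V_\M(z^*)$ meets $E$ transversally at
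$$p_i(z^*):=t_i(z^*)\cdot V_\M(z^*).$$
A general $z^*$ corresponds to a point $X^*\in\oConf(k,n)$, and the $p_i(z^*)$ are $\delta$ distinct isolated points of $X^*\cap E$. By B\'ezout's inequality there are no other points. So \eqref{eq:product} shows that
$$\ch_{X^*}(h,h_2,\ldots,h_n)/\ch_{X^*}(h',h_2,\ldots,h_n)\in\OO$$
for generic $h$ and $h'$.

The Chow form is symmetric up to sign. Changing one argument at a time, we find that the ratio of its values at any two generic $n$-tuples lies in $\OO$. With the denominator fixed, these ratios span the coordinate functions of an affine chart of the Chow variety containing $X$. Since $\OO_X$ dominates $\OO$, it follows that $\OO_X\subset\OO$.
\end{proof}

\subsection{}
A {\it cross-ratio} is the quotient of two of the three terms in a three-term Pl\"ucker relation. The six cross-ratios of one relation are M\"obius transformations of the function $u$ in \eqref{eq:u}.

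\begin{proposition}\label{prop:embed}
The functions $u$, one for each three-term relation, extend to a closed embedding of $\Ch(k,n)$ in a product of projective lines.
\end{proposition}
\begin{proof}
Let $X=\sum X_\M$. The six subsets in a three-term relation are the vertices of an octahedral face of $\Delta(k,n)$. The center of this face lies in the polytope of some $\M$, so $\M$ contains two opposite vertices. Evaluate the three terms on $V_\M$. By Lemma~\ref{lem:chow}(1) they lie in $\OO_X$, and one of them is a unit. Thus the functions $u$ define a morphism on $\Ch(k,n)$.

Let $(\OO,\m)$ be the local ring of the image variety at the image of $X$. It is dominated by $\OO_X$. Each cross-ratio either lies in $\OO$ or has its inverse in $\m$, so every cross-ratio in $\OO_X$ lies in $\OO$. We prove the following claim.

\smallskip
{\it Suppose that a matrix over $\OO_X$ represents the generic configuration and has the identity in the columns $I$. If $i\in I$ and $a\notin I$ are joined by a path of entries that are units of $\OO$, then $c_{ia}\in\OO$.}
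\smallskip

We use induction on the length of the path
$$i=i_0,\ a_1,\ i_1,\ a_2,\ \ldots,\ i_{s-1},\ a_s=a.$$
The case $s=1$ is trivial. If $s=2$, then $c_{ia}c_{i_1a_1}/(c_{ia_1}c_{i_1a})$ is, up to sign, a cross-ratio in $\OO_X$, and the claim follows.

Let $s\geq3$. A {\it chord} is an entry $c_{i_pa_q}$ that is not on the path and is different from $c_{ia}$. All chords lie in $\OO$ by induction. If some chord is a unit, it shortens the path and we are done. So assume that all chords lie in $\m$.

Pivot on the entry $c_{i_1a_2}$. This gives another matrix over $\OO_X$, with entries
$$c'_{jb}=c_{jb}-c_{ja_2}c_{i_1b}/c_{i_1a_2}\qquad(j\neq i_1,\ b\neq a_2).$$
Its entries along the shorter path $i_0,a_1,i_2,a_3,\ldots,a_s$ are units of $\OO$, since each is the sum of a unit and an element of $\m$. By induction $c'_{ia}\in\OO$. The chords $c_{ia_2}$ and $c_{i_1a}$ lie in $\OO$, so $c_{ia}\in\OO$. This proves the claim.

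Applying the claim to the spanning trees, we see that $\OO$ contains the entries of every $V_\M$. So $\OO$ has fraction field $K$, and $\OO=\OO_X$ by Lemma~\ref{lem:chow}(2). A proper birational morphism that induces isomorphisms of all local rings is an isomorphism.
\end{proof}

It follows that $U(k,n)$ is the open subset of $\Ch(k,n)$ on which all the functions $u$ are finite.

\section{The toric variety}\label{sec:toric}
\subsection{}
Fix a cluster $\CC\subset\binom{[n]}{k}$ and a gauge-fix as in \cite[\S11.3]{ALS}. Thus $n$ of the Pl\"ucker coordinates in $\CC$ are set equal to $1$, and the other $r=(k-1)(n-k-1)$ are denoted $x_1,\ldots,x_r$. We need the following facts.
\begin{enumerate}
\item We have $K=\C(x_1,\ldots,x_r)$, and the orthant $\R_{>0}^r$ parametrizes the positive configurations. Each $\Delta_I$ is a Laurent polynomial in $\x$ with positive coefficients. See \cite[Proposition 11.3]{ALS}, which rests on \cite{LS}.
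\item The subsets outside $\CC$ can be listed as $J_1,\ldots,J_s$ so that each $J_i$ is $Sac$ or $Sbd$ in a relation \eqref{eq:u} whose other five subsets lie in $\CC\cup\{J_1,\ldots,J_{i-1}\}$. Indeed, every subset lies in a cluster, and any two clusters are related by three-term mutations \cite{OhPS}.
\end{enumerate}
Let $\A_I$ be the set of exponents of $\Delta_I(\x)$. By positivity, $\A$ is the sumset of the $\A_I$.

\begin{proposition}\label{prop:ring}
We have $R=\C[\x^v/P(\x)\mid v\in\A]$. In the local ring at any point of $U(k,n)$, each $\Delta_I(\x)$ is a Laurent monomial times a unit.
\end{proposition}
\begin{proof}
Put $Q=P/(\Delta_{Sac}\Delta_{Sbd})$, so that $u=\Delta_{Sab}\Delta_{Scd}Q/P$. The numerator is one of two summands of $P$, both with positive coefficients, so its exponents lie in $\A$. The same holds for $u'$. This proves one inclusion.

For the other, let $\m$ be a maximal ideal of $R$. We show by induction along the list $J_1,\ldots,J_s$ that
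\begin{equation}\label{eq:terms}
\x^v/\Delta_I\in R_\m\qquad\text{for all }v\in\A_I.
\end{equation}
This is trivial for $I\in\CC$. Some linear combination of the functions in \eqref{eq:terms} equals $1$. So whenever \eqref{eq:terms} holds for $I$, one of these functions is a unit.

By symmetry, suppose that the next subset is $Sbd$. Choose $w\in\A_{Sac}$ such that $\x^w/\Delta_{Sac}$ is a unit, and let $v\in\A_{Sbd}$. By positivity, $v+w$ is an exponent of $\Delta_{Sac}\Delta_{Sbd}$. It is therefore an exponent of one of the other two terms of the relation, say $v+w=v_1+v_2$ with $v_1\in\A_{Sab}$ and $v_2\in\A_{Scd}$. Then
\begin{equation}\label{eq:step}
\frac{\x^v}{\Delta_{Sbd}}=u\cdot\frac{\x^{v_1}}{\Delta_{Sab}}\cdot\frac{\x^{v_2}}{\Delta_{Scd}}\cdot\Big(\frac{\x^w}{\Delta_{Sac}}\Big)^{-1}\in R_\m .
\end{equation}
This proves \eqref{eq:terms}, and with it the second assertion. Multiplying over all $I$ gives $\x^v/P\in R_\m$ for $v\in\A$. Finally, $R$ is the intersection of the rings $R_\m$.
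\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:toric}(1) and (2)]
By Proposition~\ref{prop:embed}, $U(k,n)$ is open in $\Ch(k,n)$. By Proposition~\ref{prop:ring}, it is the complement of $P=0$ in $Y=Y(k,n)$.

The set $Y_{\geq0}$ of points with nonnegative homogeneous coordinates is the closure of $\R_{>0}^r$ in $Y$. It is compact, and it misses $P=0$ because $P$ has positive coefficients. Hence it is also the closure of $\R_{>0}^r$ in $\Ch(k,n)$, that is, $Y_{\geq0}=\Ch(k,n)_{\geq0}$.

The elementary ratios are nonnegative on this set by continuity. Conversely, suppose that they are all nonnegative at a point of $U(k,n)$. Then \eqref{eq:step} shows inductively that all the functions \eqref{eq:terms} are nonnegative there, so the point lies in $Y_{\geq0}$.

The torus orbits of $Y$ correspond to the faces $F$ of $P(k,n)$. The positive points of the orbit of $F$ are the limits as $t\to0^+$ of curves $x_i=\alpha_it^{w_i}$, where $\alpha_i>0$ and $w$ is an integer vector in the relative interior of the inner normal cone of $F$. The subdivision of such a limit is induced by the orders of vanishing of the Pl\"ucker coordinates \cite[\S9.2]{ALS}. It is therefore the subdivision $\tDelta(F)$, where $F\mapsto\tDelta(F)$ is the bijection of \cite[Proposition 11.5]{ALS} between faces and regular positroid subdivisions. So these points form exactly the positive Chow cell of $\tDelta(F)$.
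\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:toric}(3)]
Let $L$ be the group of $T$-invariant Laurent monomials in independent variables $\Delta_I$. Let $\Lambda\subset L$ be the monoid generated by the expressions $u,u'$ of \eqref{eq:u}. Let $R_0$ be the quotient of $\C[\Lambda]$ by all the relations $u+u'=1$. We must show that $R_0\to K$ is injective.

Let $\m$ be a maximal ideal of $R_0$. In the relation that introduces $J_i$, at least one of the two elementary ratios lies outside $\m$. Call it $u_i$, and call the other $u_i'$. The monomial $u_i$ contains $\Delta_{J_i}$ with exponent $-1$ and contains no later $\Delta_{J_j}$. Hence
$$L=L_\CC\times\langle u_1,\ldots,u_s\rangle,$$
where $L_\CC$ consists of the monomials in the cluster variables. Inverting the $u_i$ in $\Lambda$ thus gives a monoid $\Lambda'=A\times\langle u_1,\ldots,u_s\rangle$ with $A\subset L_\CC$.

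The element $y_i=u_i'/u_i$ of $\Lambda'$ involves only $A$ and $u_1,\ldots,u_{i-1}$. So the ring
$$R_1:=\C[\Lambda']/\big(u_i(1+y_i)-1\mid 1\leq i\leq s\big)$$
is obtained from $\C[A]$ by inverting $1+y_1,\ldots,1+y_s$ in turn. The natural map $R_1\to K$ is injective on $\C[A]$, since the cluster variables are algebraically independent. It is therefore injective on $R_1$.

This map factors through $R_0[u_1^{-1},\ldots,u_s^{-1}]$, which is a quotient of $R_1$. So that ring also embeds in $K$, and the kernel of $R_0\to K$ vanishes after localizing at $\m$. Since $\m$ was arbitrary, the kernel is zero.
\end{proof}

\section{Normalization and canonical forms}\label{sec:normal}
\subsection{}
Let $X_{P(k,n)}$ be the normal toric variety of $P(k,n)$, and let $X'=X'_{P(k,n)}$ be the complement of $P=0$ in it. Let $\Gamma$ be the monoid of {\it nearly convergent} monomials. These are the $T$-invariant Laurent monomials in the $\Delta_I$ whose tropicalizations, as functions of $\x$, are nonnegative. By \cite[Proposition 11.8]{ALS} we have $X'=\Spec\C[\Gamma]$. By definition, $\tCh(k,n)$ is the locus where all elements of $\Gamma$ are regular, and $\varphi$ is the morphism that they define.

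\begin{proposition}\label{prop:normal}
The ring $\C[\Gamma]$ is the normalization of $R$. The set $\tCh(k,n)$ is the normal locus of $U(k,n)$, and $\varphi$ is the inverse of the normalization map over this locus. Thus $\varphi$ is an isomorphism if and only if $R$ is normal.
\end{proposition}
\begin{proof}
Since $R$ has fraction field $K$, Proposition~\ref{prop:ring} shows that the differences of elements of $\A$ generate $\Z^r$. Hence $X_{P(k,n)}\to Y(k,n)$ is the normalization, and $X'$ is the preimage of $U(k,n)$.

The elementary ratios lie in $\Gamma$, so $\tCh(k,n)\subset U(k,n)$. A local ring of $R$ contains the normalization of $R$ exactly when it is normal. The remaining statements follow.
\end{proof}

\subsection{}
By Proposition~\ref{prop:normal}, $X'$ is an open subset of the normalization of $\Ch(k,n)$. For a face $F$ of $P(k,n)$, let $X_F\subset X_{P(k,n)}$ be its toric subvariety, and put $X'_F=X_F\cap X'$. Let $Z_F$ be the normalization of the closure of $X'_F$ in the normalized Chow quotient. Then $X'_F$ is a common open subset of $X_F$ and $Z_F$. It contains the nonnegative part of $X_F$, so it meets every torus orbit.

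Let $\Omega_F=\bigwedge_i d\log y_i$, where the $y_i$ form a basis of characters of the dense orbit of $X_F$. Its sign is fixed by an orientation of $F$.

We have no control of the singularities of $Z_F$ outside $X'_F$, so we make the following convention. A rational top form on $Z_F$ is {\it regular at infinity} if it has no pole along any prime divisor, on any normal birational model, whose center on $Z_F$ is disjoint from $X'_F$. The next result is the recursion that defines a positive geometry \cite{ABL,Lam}. The case $k=2$ is known; see \cite{Lam}.

\begin{proposition}\label{prop:forms}
Let $\dim F>0$. The form $\Omega_F$ is regular at infinity. Its poles on $Z_F$ are simple and lie along the closures of the $X'_{F'}$ for the facets $F'$ of $F$. Its residues are the forms $\Omega_{F'}$, with the induced orientations. No other form that is regular at infinity has these poles and residues.
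\end{proposition}
\begin{proof}
On $X'_F$, the statements about poles and residues are the standard ones for a normal toric variety. On a toric resolution of $X_F$, the form $\Omega_F$ has simple poles along a normal crossing boundary and no other poles. So any divisor along which $\Omega_F$ has a pole is centered at an orbit closure of $X_F$. The generic point of that orbit lies in $X'_F$. This proves regularity at infinity, and it excludes further poles on $Z_F$.

The difference of two forms with the stated properties has no poles on $X'_F$. Normal toric singularities are rational, so it has no pole along any divisor whose center meets $X'_F$. It is therefore a holomorphic top form on a resolution of the rational variety $Z_F$, and so it vanishes.
\end{proof}

\section{Three pencils of lines}\label{sec:pencils}
\subsection{}
We begin with a way to recognize local rings of the Chow quotient. Let $y_1,\ldots,y_r$ generate the field $K$. Let $A\subset\Z^r$ be a finitely generated monoid that generates the lattice, and view $\C[A]\subset K$ as a ring of Laurent polynomials in $\y$. Let $\OO'$ be the local ring of $\Spec\C[A]$ at a point of its closed orbit.

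\begin{lemma}\label{lem:criterion}
Suppose that the generic configuration is represented by a matrix over $K$ in which each maximal minor is a Laurent monomial in $\y$ times a unit of $\OO'$. Then $\OO'$ dominates $\OO_X$ for some $X\in\Ch(k,n)$, and every cross-ratio in $\OO'$ lies in $\OO_X$.
\end{lemma}
\begin{proof}
After clearing denominators, a three-term relation reads
$$\y^{m_1}f_1+\y^{m_2}f_2+\y^{m_3}f_3=0,$$
where the $f_i\in\C[A]$ are units of $\OO'$. Write $m\succeq m'$ if $m-m'\in A$.

Since $f_i$ does not vanish on the closed orbit, it has a term whose exponent is invertible in $A$. That term must cancel, so $m_i\succeq m_j$ for some $j\neq i$. A preorder on three elements with this property is total. Hence $\OO'$ contains each cross-ratio or its inverse. Both assertions now follow from Proposition~\ref{prop:embed}.
\end{proof}

\subsection{}
Let $G_1,G_2,G_3$ be disjoint nonempty finite sets, called {\it groups}, with $m$ elements in total. Choose a positive integer $\theta_a$ for each element $a$, with distinct values within each group. Choose an integer $D$ such that $D>\theta_a+\theta_b$ whenever $a$ and $b$ lie in different groups. One should picture the lines $\mu_j=\theta_a$, for $a\in G_j$, in the triangle $\mu_1+\mu_2+\mu_3=D$, $\mu_j\geq0$.

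In the lattice $\Z^{m+1}$ with basis $\xi_a,\eta$, consider the elements
\begin{equation}\label{eq:list}
\xi_a,\qquad \xi_{a'}-\xi_a,\qquad \eta-\xi_a-\xi_b,\qquad \pm(\eta-\xi_a-\xi_b-\xi_c).
\end{equation}
Here $a\neq a'$ lie in the same group, while $a,b,c$ lie in different groups. Let $A(\theta,D)$ be the monoid generated by those elements of \eqref{eq:list} that become nonnegative under $\xi_a\mapsto\theta_a$, $\eta\mapsto D$.

\begin{proposition}\label{prop:pencils}
There is a point $X\in\Ch(3,m+3)_{\geq0}$ such that $\OO_X$ is isomorphic to the local ring of $\Spec\C[A(\theta,D)]\times(\C^\times)^{m-3}$ at a point of the closed orbit.
\end{proposition}
\begin{proof}
{\bf The configuration.} Order each group by increasing $\theta_a$. Let $x_a$ and $\tau$ be the monomials with exponents $\xi_a$ and $\eta$. Introduce further variables $\kappa_a$, except that $\kappa_a=1$ for the last element of each group. These are the coordinates on $(\C^\times)^{m-3}$.

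Let $f_0,f_1,f_2$ be the standard basis vectors, and put $f_{j+3}=\tau f_j$. Define
$$v_a=x_af_{j-1}+f_j-\kappa_af_{j+1}\qquad\text{for }a\in G_j.$$
Explicitly, for $a\in G_1$, $b\in G_2$, and $c\in G_3$,
$$v_a=(x_a,\,1,\,-\kappa_a),\qquad v_b=(-\kappa_b\tau,\,x_b,\,1),\qquad v_c=(\tau,\,-\kappa_c\tau,\,x_c).$$
We take the $m+3$ vectors in the order $f_0,G_1,f_1,G_2,f_2,G_3$.

Specialize $x_a=t^{\theta_a}$ and $\tau=t^D$, and give the $\kappa_a$ the values $|G_j|,\ldots,2,1$ along each group. As $t\to0^+$, this curve converges to a point $o$ of the closed orbit of $\Spec\C[A(\theta,D)]\times(\C^\times)^{m-3}$. Let $(\OO',\m')$ be the local ring at $o$. The ideal $\m'$ contains $x_a$, the ratios $x_{a'}/x_a$ for $a<a'$ in one group, and the ratios $\tau/(x_ax_b)$ for $a,b$ in different groups. It therefore also contains $\tau/x_a$ and $\tau$.

\smallskip\noindent
{\bf The minors.} The shift $f_j\mapsto f_{j+1}$ has determinant $\tau$ and rotates the formulas for the three groups. So every ordered maximal minor other than $[f_0f_1f_2]=1$ is, up to a power of $\tau$ and this rotation, in the following list. Here $a<a'<a''$ lie in $G_1$, while $b\in G_2$ and $c\in G_3$, and we write $a$ for $v_a$.
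\begin{align*}
[f_0af_1]&=\underline{\kappa_a}, & [f_0af_2]&=\underline{1}, & [af_1f_2]&=\underline{x_a},\\
[f_0aa']&=\underline{\kappa_a-\kappa_{a'}}, & [aa'f_1]&=\underline{\kappa_{a'}x_a}-\kappa_ax_{a'}, & [aa'f_2]&=\underline{x_a}-x_{a'},\\
[f_0ab]&=\underline{1}+\kappa_ax_b, & [af_1b]&=\underline{x_a}-\kappa_a\kappa_b\tau, & [abf_2]&=\underline{x_ax_b}+\kappa_b\tau,
\end{align*}
\begin{align*}
[aa'a'']&=\underline{(\kappa_{a'}-\kappa_{a''})x_a}-(\kappa_a-\kappa_{a''})x_{a'}+(\kappa_a-\kappa_{a'})x_{a''},\\
[aa'b]&=\underline{x_a}-x_{a'}+x_b[aa'f_1]-\kappa_b\tau[f_0aa'],\\
[aa'c]&=\underline{x_ax_c}-x_{a'}x_c+\tau[f_0aa']-\kappa_c\tau[aa'f_1],\\
[abc]&=\underline{x_ax_bx_c+\tau}+\tau(\kappa_cx_a+\kappa_ax_b+\kappa_bx_c-\kappa_a\kappa_b\kappa_c\tau).
\end{align*}
Each minor equals its underlined part times an element of $1+\m'$. Each underlined part is a monomial times a unit that is positive at $o$. In the last line this holds because $x_ax_bx_c/\tau$ or its inverse lies in $\OO'$, with value $0$ or $1$ at $o$. In particular, the configuration is totally positive for small $t>0$.

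\smallskip\noindent
{\bf The cross-ratios.} Since $f_0,f_1,f_2$ are among the columns, the quotient of the two terms of a $2\times2$ minor of the vectors $v_a$ is a cross-ratio, up to sign. For $a,a'\in G_j$ and $b\in G_{j+1}$, with $j$ taken modulo $3$, this gives
\begin{equation}\label{eq:small}
\frac{\kappa_{a'}}{\kappa_a},\qquad\frac{x_{a'}}{x_a},\qquad\kappa_ax_b,\qquad\frac{\kappa_b\tau}{x_ax_b}.
\end{equation}
These functions determine all $2m-2$ parameters, and $\dim\oConf(3,m+3)=2m-2$. So the parameters generate $K$.

By Lemma~\ref{lem:criterion}, $\OO'$ dominates a local ring $\OO_X$. The point $X$ is the limit of our curve, so it is nonnegative. By \eqref{eq:small}, the ring $\OO_X$ contains the $\kappa_a^{\pm1}$ and the monomials of all generators of $A(\theta,D)$ of the first three kinds in \eqref{eq:list}.

For the fourth kind, take $a\in G_1$, $b\in G_2$, and $c\in G_3$. Projecting from $v_a$ gives, up to sign, the cross-ratio
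$$-\frac{[abf_2][acf_0]}{[abf_0][acf_2]}=\frac{x_ax_bx_c}{\tau}\cdot\frac{\big(1+\kappa_b\tau/(x_ax_b)\big)\big(1-\kappa_a\kappa_c\tau/x_c\big)}{(1+\kappa_ax_b)(1+\kappa_cx_a)}.$$
By the previous paragraph, the second factor on the right is a unit of $\OO_X$. So each of $(x_ax_bx_c/\tau)^{\pm1}$ that lies in $\OO'$ also lies in $\OO_X$. Thus $\OO_X$ contains the whole monoid algebra, and $\OO_X=\OO'$.
\end{proof}

\section{Affine monoids}\label{sec:monoids}
\subsection{}
Let $A\neq0$ be a finitely generated submonoid of a lattice, with no invertible elements except $0$. Let $G$ be the group that it generates, ordered by $g\leq g'$ if $g'-g\in A$. Fix a homomorphism $\lambda:G\to\Z$ that is positive on $A\setminus\{0\}$.

The order on $G$ is only partial. The difficulty is to arrange that every inequality visible in the three pencils already holds in $A$.

\begin{lemma}\label{lem:chains}
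There are finite chains $H,B,C\subset G$, where $H$ and $C$ have least element $0$, with the following properties.
\begin{enumerate}
\item For all $h\in H$, $b\in B$, and $c\in C$, the element $h+c-b$ is comparable with $0$.
\item The differences of consecutive elements of $H$ generate $A$.
\item The group $G$ is presented by symbols $[h],[b],[c]$, one for each element of each chain. The relations are $[h]+[c]=[b]$ whenever $h+c=b$, and the vanishing of the symbols of $0\in H$ and $0\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose nonzero generators of $A$, repeating one if necessary so that they satisfy a relation. Choose a basis of the lattice of relations, and write each basic relation as an equality of two sums of generators. Both sums are nonempty, because $\lambda$ is positive on the generators. Concatenate all these sums, and any unused generators, into a sequence $d_1,\ldots,d_N$. Put $h_i=d_1+\cdots+d_i$ and $H=\{h_0=0,h_1,\ldots,h_N\}$. Then (2) holds.

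The group $G$ is presented by the generators $h_1,\ldots,h_N$ and relations of the form
\begin{equation}\label{eq:interval}
h_j-h_i=h_{j'}-h_{i'},\qquad i<j\leq i'<j'.
\end{equation}
We take one such relation for each two consecutive occurrences of the same generator, and one for each basic relation. Number them $q=1,\ldots,Q$.

Start with $c_1=0$. Given $c_q$, let $(i,j,i',j')$ be the indices of the $q$-th relation, and put
$$b_q=c_q+h_{i'},\qquad b_q'=c_q+h_{j'},\qquad c_q'=b_q-h_i.$$
By \eqref{eq:interval} we have $b'_q=c'_q+h_j$. If $q<Q$, put $c_q''=b_q'$, and choose $c_{q+1}$ so that $b_{q+1}=c_q''+h_N$. Let $B$ consist of all $b_q,b_q'$, and let $C$ consist of all $c_q,c_q',c_q''$. These sets are chains, since
$$b_q<b_q'<b_{q+1}\qquad\text{and}\qquad c_q<c_q'<c_q''<c_{q+1}.$$
The last three inequalities follow from $i<i'$, from $j>0$, and from $i'<N$ for the next relation.

To prove (1), let $b\in\{b_q,b_q'\}$ and $c\in C$. If $c\in\{c_q,c'_q\}$, then $b-c\in H$. If $c\geq c_q''$, then $b-c\leq0$. If $c\leq c''_{q-1}$, then $b-c\geq h_N$. In each case $b-c$ is comparable with every element of $H$.

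To prove (3), let $G'$ be the group with the stated presentation. It maps naturally onto $G$. Each step of the recursion above is one of the relations of $G'$, so $G'$ is generated by the symbols $[h_i]$. The four relations among $b_q,b_q',c_q,c_q'$ show that these symbols satisfy the $q$-th relation \eqref{eq:interval}. Hence $G'\to G$ is an isomorphism.
\end{proof}

\subsection{}
Take $G_1=H$, $G_2=C$, and $G_3=B$, regarded as disjoint sets. For large integers $D_1,D_2,D_3$, put
$$\theta_h=D_1+\lambda(h),\qquad\theta_c=D_2+\lambda(c),\qquad\theta_b=D_3-\lambda(b),\qquad D=D_1+D_2+D_3.$$
These data satisfy the hypotheses of \S\ref{sec:pencils}.

\begin{proposition}\label{prop:monoid}
We have $A(\theta,D)\simeq A\times\N^3\times\Z^f$ for some $f$.
\end{proposition}
\begin{proof}
Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\Z^3$. Define $\pi:\Z^{m+1}\to G\oplus\Z^3$ by
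$$\xi_h\mapsto\varepsilon_1+h,\qquad\xi_c\mapsto\varepsilon_2+c,\qquad\xi_b\mapsto\varepsilon_3-b,\qquad\eta\mapsto\varepsilon_1+\varepsilon_2+\varepsilon_3.$$
Lemma~\ref{lem:chains}(3) says that $\pi$ is onto, and that its kernel is generated by the elements $\eta-\xi_h-\xi_c-\xi_b$ with $h+c=b$. These elements lie in $A(\theta,D)$ with both signs. Since $G\oplus\Z^3$ is free, we obtain
$$A(\theta,D)\simeq\pi(A(\theta,D))\times\ker\pi.$$

The generators of the second and fourth kinds in \eqref{eq:list} map to elements of $G$ on which $\lambda\geq0$. These elements are comparable with $0$, by Lemma~\ref{lem:chains}(1) and because $H,B,C$ are chains. So they lie in $A$, and by Lemma~\ref{lem:chains}(2) they generate $A$.

The remaining generators map to six families:
$$\varepsilon_1+h,\quad\varepsilon_1+b-c;\qquad\varepsilon_2+c,\quad\varepsilon_2+b-h;\qquad\varepsilon_3-b,\quad\varepsilon_3-h-c.$$
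Each family has a least member. The least members of the two families containing $\varepsilon_j$ are comparable, again by Lemma~\ref{lem:chains}(1). So the image of $A(\theta,D)$ is generated by $A$ and by one element of $\varepsilon_j+G$ for each $j$. It is therefore isomorphic to $A\times\N^3$.
\end{proof}

\begin{corollary}\label{cor:three}
For $n=|H|+|B|+|C|+3$, some nonnegative point of $\Ch(3,n)$ has the local ring of $\Spec\C[A]\times\C^e$ at the origin, for some $e$.
\end{corollary}
\begin{proof}
Combine Propositions~\ref{prop:pencils} and \ref{prop:monoid}.
\end{proof}

For the monoid generated by $2$ and $3$, the sequence $d_i$ is $2,2,2,3,3$. The relations \eqref{eq:interval} have indices $(0,1,1,2)$, $(1,2,2,3)$, $(3,4,4,5)$, and $(0,3,3,5)$. The construction gives the sets of \S\ref{ssec:example}, with $n=28$.

\section{Higher rank}\label{sec:rank}
\subsection{}
A point can be added to a configuration without changing the singularity. We use a lexicographic extension, as in the theory of oriented matroids.

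\begin{proposition}\label{prop:extend}
For each $X\in\Ch(k,n)_{\geq0}$ there is a point $X^+\in\Ch(k,n+1)_{\geq0}$ whose local ring is isomorphic to that of $\Ch(k,n)\times\C^{k-1}$ at $(X,0)$.
\end{proposition}
\begin{proof}
Represent the generic configuration by vectors $v_1,\ldots,v_n$ with minors $\Delta_I(\x)$. For $1\leq j<k$ and a $(k-1)$-subset $I$ not containing $j$ or $j+1$, put
$$\rho_j(I)=\Delta_{I\cup\{j+1\}}/\Delta_{I\cup\{j\}}.$$
Let $I_j=\{j-k+1,\ldots,j-1\}$, taken modulo $n$.

Suppose that $j,j+1,a,b$ are in cyclic order. Then $\rho_j(Sa)/\rho_j(Sb)$ is an elementary ratio. Any $I$ can be moved to $I_j$ by such replacements of $a$ by $b$. Therefore
\begin{equation}\label{eq:monotone}
\rho_j(I)/\rho_j(I_j)\in R.
\end{equation}

Let $g_1,\ldots,g_{k-1}$ be the coordinates on $\C^{k-1}$, and let $\OO'$ be the local ring at $(X,0)$. Put $c_1=1$ and $c_{j+1}=c_jg_j/\rho_j(I_j)$. Add the column
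$$v_0=c_1v_1-c_2v_2+\cdots+(-1)^{k-1}c_kv_k$$
in front of $v_1$. For a $(k-1)$-subset $I\subset[n]$, the minor $\Delta_{I\cup\{0\}}$ is a signed sum of the terms $c_l\Delta_{I\cup\{l\}}$ over $l\in[k]\setminus I$. The term with the least such index, say $j$, has a positive sign.

For $l>j$, one can pass from $I\cup\{j\}$ to $I\cup\{l\}$ by replacing $i$ with $i+1$ exactly once for each $j\leq i<l$, in a suitable order. So \eqref{eq:monotone} gives
\begin{equation}\label{eq:new}
\Delta_{I\cup\{0\}}=c_j\Delta_{I\cup\{j\}}\Big(1+\sum_{l=j+1}^k r_{I,l}\,g_j\cdots g_{l-1}\Big),\qquad r_{I,l}\in R.
\end{equation}

We next recover the $g_j$ from cross-ratios. Let $z=n+j-k+1$ be the first element of $I_j$, and put $S=I_j\setminus\{z\}$. The set $S$ contains $1,\ldots,j-1$. By \eqref{eq:new},
$$w_j:=\frac{\Delta_{S\cup\{0,j\}}\,\Delta_{S\cup\{j+1,z\}}}{\Delta_{S\cup\{0,j+1\}}\,\Delta_{S\cup\{j,z\}}}=\frac{g_j\alpha_j}{1+g_j\beta_j},$$
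where $\alpha_j,\beta_j\in R[g_{j+1},\ldots,g_{k-1}]$ and $\alpha_j$ has constant term $1$. Thus
\begin{equation}\label{eq:recover}
g_j=w_j/(\alpha_j-w_j\beta_j).
\end{equation}
Together with a dimension count, this shows that $\x$ and the $g_j$ generate the function field of $\Ch(k,n+1)$.

By Theorem~\ref{thm:toric}(2), $\OO'$ is a local ring of a toric variety in these coordinates, and we may choose an affine chart in which the orbit of $(X,0)$ is closed. By Proposition~\ref{prop:ring} and \eqref{eq:new}, every minor is a monomial times a unit of $\OO'$. So by Lemma~\ref{lem:criterion}, $\OO'$ dominates a local ring $\OO_{X^+}$ of $\Ch(k,n+1)$ that contains $R$ and all the $w_j$. By \eqref{eq:recover} and descending induction on $j$, it contains all the $g_j$. Hence $\OO_{X^+}=\OO'$.

Finally, \eqref{eq:new} shows that a positive configuration near $X$, together with small positive $g_j$, gives a positive configuration of $n+1$ points. So $X^+$ is nonnegative.
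\end{proof}

Taking complements of subsets gives an isomorphism $\Ch(k,n)\simeq\Ch(n-k,n)$ that preserves nonnegative parts. So Proposition~\ref{prop:extend} also lets us pass from $(k,n)$ to $(k+1,n+1)$. Consequently, a singularity at a nonnegative point of $\Ch(3,n_0)$ occurs, up to a smooth factor, at a nonnegative point of $\Ch(k,n)$ whenever $k\geq3$ and $n-k\geq n_0-3$.

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume that $\dim Z>0$. Write $Z=\Spec\C[A']$. Let $A\subset A'$ be generated by a basis of the group of invertible elements of $A'$, together with the noninvertible members of a finite generating set of $A'$. Then $A$ has no nonzero invertible elements, and $Z$ is an invariant open subset of $\Spec\C[A]$.

By Corollary~\ref{cor:three} and the preceding subsection, for all large $n$ some open subset of $U(k,n)$ is isomorphic to a neighborhood of the origin in $\Spec\C[A]\times\C^e$. The origin lies in the closure of the torus orbit of $z$. So the local ring of $Z\times\C^e$ at $(z,0)$ occurs at some point of $U(k,n)$.

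By Theorem~\ref{thm:toric}(2), this point can be moved by the torus of $Y(k,n)$ to a point of $\Ch(k,n)_{\geq0}$, without changing its local ring. Points of varieties with isomorphic local rings have isomorphic Zariski neighborhoods.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
The first statement is Proposition~\ref{prop:normal}. The cusp at a nonnegative point of $\Ch(3,28)$ persists whenever $k\geq3$ and $n-k\geq25$. In that range $R$ is not normal, so $\varphi$ is not surjective.
\end{proof}

\subsection{}
We have not tried to minimize the number $28$, and our examples leave the small cases open.

\begin{question}
For a given $k\geq3$, what is the least $n$ for which $U(k,n)$ is not normal? In particular, is $U(4,8)$ normal?
\end{question}

\end{document}
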